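\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Closed discrete Legendre maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} We determine the closed surfaces in Euclidean space that are limits of closed circular nets with normals, with uniformly converging principal curvatures. The only obstruction is an umbilic-free annulus that traps curvature lines. It is absent from surfaces of constant mean curvature, and present on a $C^2$-open and dense set of surfaces. If the curvatures are only required to stay bounded and to converge in measure, then every closed surface is a limit. The construction also yields $C^1$-surfaces composed of Dupin cyclide patches and spherical caps.
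\end{minipage}
\end{center}

\section{Introduction}
\noindent Discrete Legendre maps, or principal contact element nets, are the Lie geometric discretization of surfaces in curvature line coordinates \cite{BS}. They have contact elements on vertices, curvature spheres on edges and Dupin cyclides on faces. The discrete channel surfaces of Hertrich-Jeromin, Rossman and Szewieczek \cite{HRS} show how much of the smooth theory these data can reflect. This raises a basic question: which smooth surfaces can be recovered from such data?

Locally the answer is known. Bobenko, Matthes and Suris \cite{BMS} proved that curvature line parametrized patches are $C^\infty$-limits of circular nets, and Bobenko and Huhnen-Venedey \cite[Thm.~3.12]{BH} deduced an approximation by cyclidic nets. These nets solve an initial value problem, so they need not close up, and they do not cover umbilics. Free-form surfaces have been fitted numerically by cyclide patches, with spherical patches in umbilical regions \cite{Bo}.

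In this paper we answer the question for closed surfaces of any genus, with no assumption on the umbilics. The main result, Theorem \ref{main}, says:
\begin{quote}
\emph{A closed surface is a limit of closed discrete Legendre maps, with uniformly converging principal curvatures, if and only if no umbilic-free annulus traps its curvature lines.}
\end{quote}
Theorem \ref{all} shows that the obstruction disappears if the curvatures need not converge on a set of small area.

That limit cycles of a cross field obstruct quadrilateral layouts is familiar in mesh generation, cf.~\cite{VOS}, and this is the easy half of the theorem. For the converse, all discrete curvature lines have to be closed up while all faces remain exactly circular. We solve a boundary value problem for discrete Legendre maps, by a second order argument of a kind used in control theory \cite{AS}. We combine it with ideas of Conley \cite{Co} and Sullivan \cite{Su} on approximate orbits, and with corrugations in the manner of Nash and Kuiper \cite{Na,Ku}.

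\subsection{Smooth curvature lines and problems with the discretization}
Throughout, $x:M\to\R^3$ is a smooth immersion of a closed, connected, oriented surface, with unit normal $n$ and shape operator $A$. Thus $dn=-A\,dx$, and we put $An=0$. The principal curvatures are $\kappa^+\ge\kappa^-$, their \emph{gap} is $g=\kappa^+-\kappa^-$, and $U=\{g=0\}$ is the set of umbilics. Off $U$ we have the principal line fields $E^\pm$.

A \emph{discrete Legendre map} assigns a contact element $(x_i,n_i)$ to each vertex of a quadrilateral cell complex, so that the two elements of any edge $(ij)$ lie on a common oriented sphere or plane. Its curvature $\kappa_{ij}$ is the principal curvature of the edge: $n_j-n_i=-\kappa_{ij}(x_j-x_i)$.

\begin{definition}
An \emph{$\eps$-approximation} of $x$ is a discrete Legendre map on a quadrilateral cell decomposition of $M$, with faces of diameter less than $\eps$, such that
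\begin{itemize}
\item[(A1)] $|x_i-x(i)|+|n_i-n(i)|<\eps$, and the points of each face form a convex quadrilateral, inscribed in a circle, whose oriented normal is $\eps$-close to $n$;
\item[(A2)] $|(A(i)-\kappa_{ij})(x_j-x_i)|<\eps\,|x_j-x_i|$ on every edge;
\item[(A3)] faces not contained in the $\eps$-neighbourhood of $U$ have all angles $\ge\pi/4$.
\end{itemize}
We call $x$ \emph{approximable} if it has an $\eps$-approximation for every $\eps>0$.
\end{definition}

\noindent Condition (A2) expresses the convergence of principal curvatures and directions. Condition (A3) excludes collapsing faces; any other bound in $(0,\pi/2)$ leads to the same theorem. In contrast to \cite{HRS}, we allow vertices of odd degree. This is unavoidable on a sphere, where Euler's formula would otherwise force a vertex of degree two.

\begin{definition}
A \emph{trap} is a compact annulus, immersed in $M\setminus U$, on which one of the fields $E^\pm$ can be oriented so that it points strictly inwards along both boundary curves.
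\end{definition}

\noindent\textbf{Example 1.} A closed curvature line that attracts its neighbours from both sides lies in a trap. In a finite complex, however, every ribbon of faces is closed, so a ribbon that enters an annulus must leave it again.

\smallskip
\noindent\textbf{Example 2.} A closed curvature line that attracts on one side and repels on the other need not lie in a trap. Approximating ribbons can pass it, but they must become very thin in order to do so. The aspect ratios of the faces can therefore not be bounded in advance.

\subsection{Preliminaries}
We use the isotropic model of Laguerre geometry, cf.~\cite{PP}, as a chart. Move a given contact element to $(0,e_3)$, write $x=(\xi,\zeta)$ and $n=(\nu,\mu)$ in $\mathbb C\times\R$, and for $\mu\ne-1$ put
\[
X=\xi-\frac{\zeta\nu}{1+\mu},\qquad z=\frac{2\zeta}{1+\mu},\qquad P=-\frac{2\nu}{1+\mu}.
\]
Then $dz-\langle P,dX\rangle=2\langle n,dx\rangle/(1+\mu)$. For a tangential displacement with $dn=-\kappa\,dx$ one finds
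\begin{equation}\label{chart}
dX=\Big(1+\frac{\kappa\zeta}{1+\mu}\Big)R\,dx,\qquad dP=k\,dX,\qquad k=\frac{2\kappa}{1+\mu+\kappa\zeta},
\end{equation}
where $R$ is the reflection that takes $n$ to $-e_3$. Hence a surface becomes a graph $z=\varphi(X)$ with $P=\nabla\varphi$, and principal directions become eigendirections of the Hessian $\nabla^2\varphi$. Spheres become \emph{paraboloids}, that is, graphs with $\nabla^2\varphi=k\cdot\mathrm{id}$, and $X$ restricts to a M\"obius map on each sphere.

We may subtract a paraboloid from all graphs, and we may \emph{rescale by $h$}, replacing $(X,z,P)$ by $(X/h,z/h^2,P/h)$. By \eqref{chart}, at distance $O(h)$ from the centre of the chart and for bounded $\kappa$, we have $k=\kappa+O(h)$ and $dX=dx+O(h)|dx|$.

\subsection{Discrete Legendre maps}
In a chart, the condition on an edge reads
\begin{equation}\label{edge}
\Delta P=k\,\Delta X,\qquad \Delta z=\tfrac12\langle P_i+P_j,\Delta X\rangle,\qquad k\in\R.
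\end{equation}
Two discrete maps are \emph{$\eta$-close} if their corresponding $\Delta X$ and $k$ differ by less than $\eta$. Recall that the points of a face are concircular in $\R^3$ if its curvature spheres do not all coincide \cite[\S3.5]{BS}.

A \emph{frame} at a contact element is a pair of orthogonal tangent lines. Frames are \emph{transported} along an edge by reflection in its bisecting plane. Since $X$ is a M\"obius map on the curvature sphere, this becomes the reflection in the line of $\Delta X$.

Consider a face $F$ near an axis-parallel rectangle. Its horizontal edges are labelled `$+$' and its vertical edges `$-$'. Let $\theta_e$ be the angle from the corresponding axis to the edge $e$, and put
\[
c_F=\theta_{\rm bottom}+\theta_{\rm top}-\theta_{\rm left}-\theta_{\rm right}.
\]
Then $F$ is circular in the $X$-plane if and only if $c_F=0$, and in this case transport around $F$ is trivial.

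\begin{lemma}\label{face}
Suppose that $\Delta P=k\,\Delta X$ on the edges of $F$, with $k_{\rm top}>k_{\rm right}$. Let $Z_F$ be the sum of $\frac12\langle P_i+P_j,\Delta X\rangle$ over the positively oriented boundary of $F$. Then $Z_F$ and $c_F$ have the same sign, or both vanish.
\end{lemma}
\begin{proof}
Let $X_3$ be the top right vertex, and move the circle through the other three vertices to $|X|=r$. Summation by parts gives
\[
Z_F=-\tfrac12\textstyle\sum k\,\Delta|X|^2=\tfrac12(k_{\rm top}-k_{\rm right})(|X_3|^2-r^2).
\]
The opposite angles at $X_3$ and at the bottom left vertex add up to $\pi-c_F$, so $c_F$ has the sign of $|X_3|-r$.
\end{proof}

\section{A discrete Legendre map from a prescribed boundary}
\noindent We work in a chart. Let $(\ell_1,\ell_2,\kappa^+,\kappa^-)$ range over a compact set $K$ on which $\ell_1,\ell_2>0$ and $\kappa^+>\kappa^-$. Fix $a>0$ with $3a<\kappa^+-\kappa^-$ on $K$. Let $\varpi_1,\dots,\varpi_{33}$ consist of eleven entries $1$, then eleven entries $-2$, then eleven entries $1$.

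The \emph{standard tile} is the discrete Legendre map on $33\times33$ faces that starts at the origin, has rectangular faces with sides $\ell_1$ and $\ii\ell_2$, and has curvatures
\[
k^+=\kappa^++a\varpi_i\ \text{ in the $i$th column},\qquad k^-=\kappa^-+a\varpi_j\ \text{ in the $j$th row}.
\]
As $\varpi$ is symmetric with sum zero, its four corners are contact elements of the graph $z=\frac12(\kappa^+X_1^2+\kappa^-X_2^2)$, where $X=X_1+\ii X_2$. The variation of $k^\pm$ is what will make the tile flexible.

\subsection{The sides of a tile}
\begin{lemma}\label{side}
Let $\eta>0$. Suppose that a framed contact element is sufficiently close, uniformly in $K$, to the end of the bottom side of the standard tile with its coordinate frame. Then it is joined to the origin by a discrete Legendre curve that is $\eta$-close to this side and transports the coordinate frame to the given frame. The same holds for the left side.
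\end{lemma}
\begin{proof}
Such a curve is given by $\Delta X=r_ie^{\ii\theta_i}$ and $k_i$, for $1\le i\le33$. We show that the map to its framed end element is a submersion at the standard curve. The variations of $\im X$, $\im P$ and the frame angle are multiples of $\sum\dot\theta_i$, $\sum k_i\dot\theta_i$ and $\sum(-1)^i\dot\theta_i$. These forms are independent. Varying the $r_i$ and $k_i$ leaves these three quantities fixed. The $k_i$ move $\re P$ and $z$ independently with $\re X$ fixed, and the $r_i$ move $\re X$.
\end{proof}

\subsection{Filling a tile}
\begin{proposition}\label{tile}
For every $\eta>0$ there is $\eta'>0$ with the following property, uniformly in $K$. Suppose that a closed discrete Legendre curve is $\eta'$-close to the boundary of a standard tile, and that transport along it returns a frame to itself. Then it bounds a discrete Legendre map that is $\eta$-close to the tile.
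\end{proposition}
\begin{proof}
By compactness it suffices to treat one point of $K$. The unknowns are $X$ and $P$ at the interior vertices. We impose $\im(\Delta P\,\overline{\Delta X})=0$ on the interior edges, and $c_F=0$ on all faces except two adjacent ones, $F_1$ and $F_2$.

These equations suffice. The sum of the $c_F$ with checkerboard signs is the alternating sum of the $\theta_e$ along the boundary. It is small, so the condition on frames makes it vanish, and $c_{F_1}=c_{F_2}$. Moreover $\sum Z_F=0$, since $z$ closes up along the boundary. By Lemma \ref{face} we get $Z_{F_1}+Z_{F_2}=0$, and hence $c_{F_1}=c_{F_2}=0$. Thus all $Z_F$ vanish and $z$ is found from \eqref{edge}.

Keep the standard boundary for the moment, and add $\xi+\ii\chi$ to $X$ and $p+\ii q$ to $P$. Write $D_1,D_2$ for the difference quotients and $M_1,M_2$ for the means of two neighbours in the two directions. Up to constant factors and terms of third order, our equations on `$+$'-edges, `$-$'-edges and faces are
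\begin{align*}
0&=D_1q-k^+D_1\chi+(D_1q\,D_1\xi-D_1p\,D_1\chi),\\
0&=D_2p-k^-D_2\xi+(D_2p\,D_2\chi-D_2q\,D_2\xi),\\
0&=M_2D_1\chi+M_1D_2\xi-M_2(D_1\xi\,D_1\chi)-M_1(D_2\xi\,D_2\chi).
\end{align*}
Let $L$ be their linear part.

\emph{The cokernel.} Let multipliers $(\alpha,\beta,\rho)$ for the three sets of equations annihilate the image of $L$, where $\rho=0$ on $F_1$ and $F_2$. Summation by parts shows that $\alpha$ is constant along rows, that $\beta$ is constant along columns, and that at interior vertices
\[
\alpha\,D_1k^+=M_2D_1\rho,\qquad \beta\,D_2k^-=M_1D_2\rho.
\]
Eliminating $\rho$ gives $D_2\alpha\cdot M_1D_1k^+=D_1\beta\cdot M_2D_2k^-$. Neither $M_1D_1k^+$ nor $M_2D_2k^-$ vanishes identically, so
\[
\alpha=\alpha_0+c\,M_2k^-,\qquad\beta=\beta_0+c\,M_1k^+
\]
with constants $\alpha_0,\beta_0,c$. A function on faces that is killed by $M_2D_1$ and $M_1D_2$ is constant on each checkerboard colour. Therefore
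\[
\rho=\rho_0+\alpha_0k^++\beta_0k^-+c\,k^+k^-+(-1)^{i+j}\rho_1.
\]
Put $f(k)=\rho_0+(\alpha_0+\beta_0)k+ck^2$. If $f=0$, then $\rho=\alpha_0(k^+-k^-)\pm\rho_1$, and its vanishing on $F_1$ and $F_2$ forces $\alpha_0=\rho_1=0$. So the multipliers are determined by the polynomial $f$.

\emph{The quadratic terms.} The tile consists of nine blocks of $11\times11$ faces on which $k^\pm$ are constant. Let $u$ be a function on faces, supported in the central $3\times3$ faces of a $5\times5$ square within one block. Then
\[
\xi=M_2D_1u,\qquad\chi=-M_1D_2u,\qquad p=k^-\xi,\qquad q=k^+\chi
\]
lies in $\ker L$. The means $M_1,M_2$ kill the checkerboard term of $\rho$, and pairing the quadratic terms with the multipliers gives
\[
-f(k^-)\,Q_1(u)-f(k^+)\,Q_2(u),
\]
where
\[
Q_m(u)=\sum D_m\xi\,D_m\chi=-\sum u\cdot D_m^2(M_1D_1)(M_2D_2)u .
\]
The stencil of $D_1^2(M_1D_1)(M_2D_2)$ is nonzero at $(2,1)$ and zero at $(0,0)$ and $(1,2)$. Hence $u=\delta_{(0,0)}\pm\delta_{(2,1)}$ gives $(Q_1,Q_2)=\pm(b_1,0)$, and $u=\delta_{(0,0)}\pm\delta_{(1,2)}$ gives $\pm(0,b_2)$, with $b_1,b_2\ne0$.

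Place these four patterns in disjoint $5\times5$ squares of the bottom left block, and again of the central block. We obtain $v_1,\dots,v_8\in\ker L$, and no equation involves two of them. Let $q_1,\dots,q_8$ be their quadratic terms. Modulo the image of $L$ these cancel in pairs. They also span the cokernel, because a nonzero $f$ cannot vanish at the four distinct values of $k^\pm$ on the two blocks.

\emph{Conclusion.} Denote the left sides of the exact equations by $\mathcal F$. The map
\[
(\tau,y)\mapsto\lambda^{-2}\mathcal F\big(\lambda\textstyle\sum\tau_iv_i+\lambda^2y\big)
\]
extends smoothly to $\lambda=0$, where it equals $\sum\tau_i^2q_i+Ly$. This limit has a zero with all $\tau_i=1$, and it is a submersion there. So $\mathcal F$ has zeros arbitrarily near the standard tile at which it is a submersion. By the implicit function theorem, such a zero persists when the boundary is slightly changed.
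\end{proof}

\section{Surfaces with an almost principal grid}
\noindent Proposition \ref{tile} fills almost rectangular cells with almost principal sides. We now modify the smooth surface so that it decomposes into such cells and spherical caps. In this section $W\subset M$ is an open set that contains $U$ and meets every trap.

\subsection{Approximate curvature lines}
A \emph{$\delta$-path} for $E^\pm$ is a smooth immersed curve that makes an angle less than $\delta$ with $E^\pm$, where $\delta>0$ is small. Corners of concatenated $\delta$-paths can be rounded off.

\begin{lemma}\label{paths}
For either principal field, every $p\notin W$ is an interior point of a $\delta$-path that is closed and avoids $W$, or that has both ends in $W$. In the second case it can be chosen to avoid any given compact subset of $W$.
\end{lemma}
\begin{proof}
The unit vectors of the field form a double cover of $M\setminus U$, which carries a tautological vector field with flow $\Phi_\tau$. Fix a lift $\hat p$ of $p$. If forward $\delta$-paths from both lifts reach $W$, we stop them just after they first enter $W$, and we are done.

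So assume that the open set $I$ of points reachable from $\hat p$ avoids $W$. Then $\bar I$ is compact and connected, contains $\hat p$, and satisfies $\Phi_\tau(\bar I)\subset I$ for $\tau>0$. If $I=\bar I$, there is a closed path through $\hat p$.

Otherwise choose a smooth $\chi:I\to[0,1]$ with compact support and $\{\chi=1\}=\Phi_1(\bar I)$. Put $H=\int_0^1\chi\circ\Phi_\tau\,d\tau$. Its derivative along the flow is $1-\chi$, which is positive wherever $H<1$. Also $\max_{\partial I}H<1$. For $r$ between this maximum and $1$, the set $\{H\ge r\}\subset I$ is a compact oriented surface on whose boundary the flow points inwards. None of its components is closed, since $I\ne\bar I$. By the Poincar\'e--Hopf theorem they are annuli. Thus there is a trap that avoids $W$, a contradiction.
\end{proof}

\subsection{Spherical caps}
For $\gamma\in\{\frac23,1,2\}$ write $X=w^\gamma$ with $w=u+\ii v$. The $X$-plane consists of $4/\gamma$ sectors, each the image of a quadrant, and adjacent sectors are mirror images. We call the curves $v=\mathrm{const}$ and $u=\mathrm{const}$ the `$+$'- and `$-$'-\emph{model lines}. The set $\Pi_\gamma=\{|u|,|v|\le1\}$ is a right-angled curvilinear hexagon, square or lens, respectively. Let $\Gamma_\gamma$ be the union of its prolonged sides $\{|v|=1,|u|\le3\}$ and $\{|u|=1,|v|\le3\}$.

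In the three cases put
\[
\varphi_0=\re X^3,\qquad\re X^2,\qquad|X|^2\re X,
\]
and let $d$ be the degree of $\varphi_0$. The model lines are curvature lines of $\varphi_0$, and the `$+$'-lines belong to the larger eigenvalue.

\begin{lemma}\label{model}
There is a $C^{1,1}$-function $\varphi_1$ that vanishes on $\Pi_\gamma$ and is smooth, up to the boundary, on each region cut out by the lines $|u|=1$ and $|v|=1$. Its Hessian has eigenvalues $k^\pm$ along the model lines, and outside $\Pi_\gamma$
\[
|k^\pm|\le C|X|^{d-2},\qquad k^+-k^-\ge c\,|X|^{d-2},\qquad c>0.
\]
\end{lemma}
\begin{proof}
We need $dP=k^+X_u\,du+k^-X_v\,dv$ to be closed. With $g=k^+-k^-$, this means
\begin{equation}\label{codazzi}
k^+_v=(1-\gamma)\,v\,|w|^{-2}g,\qquad -k^-_u=(1-\gamma)\,u\,|w|^{-2}g.
\end{equation}
We solve a Goursat problem in one quadrant, with zero solution on the unit square. On the three remaining rectangles the coefficients and data will be smooth. By uniqueness the solution is even across the axes, so it extends by reflection.

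For $\gamma\le1$, prescribe $k^+(u,0)$ and $k^-(0,v)$ to be $0$ on $[0,1]$ and to be the eigenvalues $k_0^+=-k_0^->0$ of $\varphi_0$ beyond. The coefficients in \eqref{codazzi} are nonnegative. Picard iteration therefore gives $0\le\pm k^\pm\le k_0^+$ and $g(u,v)\ge k^+(u,0)-k^-(0,v)$.

For $\gamma=2$, the compatibility condition of \eqref{codazzi} for given $g$ is $G_{uv}=3uv|w|^{-4}G$, where $G=|w|g$. The function $\varphi_0$ gives $G=4|w|^3$. Truncate its values on the axes in the same way. The coefficient is again nonnegative, so $G(u,0)+G(0,v)\le G\le4|w|^3$. Integrating \eqref{codazzi} from the unit square yields $k^\pm=O(|w|^2)$.

In both cases $k^+$ is continuous in $v$ and $k^-$ is continuous in $u$. So $P$ is Lipschitz with symmetric derivative, and $P=\nabla\varphi_1$.
\end{proof}

\noindent An umbilic is \emph{non-degenerate} if the trace-free part of $A$ has a transversal zero there.

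\begin{lemma}\label{cap}
Let $q$ be a non-umbilic point or a non-degenerate umbilic. In an arbitrarily small disc about $q$ the surface can be changed as follows, where $\Pi$ and $\Gamma$ are small copies of $\Pi_\gamma$ and $\Gamma_\gamma$ in the chart at $q$.
\begin{itemize}
\item[(i)] The \emph{cap} $\Pi$ lies on a sphere or plane. The rest of the disc is free of umbilics, up to its boundary. It is smooth off $\Gamma$, and up to $\Gamma$ from either side.
\item[(ii)] Off the interior of $\Pi$ the fields $E^\pm$ are continuous, and along $\Gamma$ they are tangent to the model lines.
\item[(iii)] The changes of $x$, $dx$ and $n$ are arbitrarily small. Up to an arbitrarily small error, the new principal curvatures lie between $\kappa^-(q)$ and $\kappa^+(q)$, and $A$ changes by at most $g(q)$.
\item[(iv)] If $q$ is not umbilic, then $\gamma=1$ and $E^\pm$ change arbitrarily little.
\end{itemize}
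\end{lemma}
\begin{proof}
Subtract a paraboloid, so that the graph function $\varphi$ has a trace-free Hessian at $0$. Using a function of $\log|X|$, we find cutoffs $\chi$, equal to $1$ near $0$ and with arbitrarily small support, for which $|X||\nabla\chi|+|X|^2|\nabla^2\chi|$ is arbitrarily small. If two functions have $j$th derivatives $O(|X|^{d-j})$ for $j\le2$, we can glue them with $\chi$. The resulting Hessian is a convex combination of their Hessians, up to an arbitrarily small multiple of $|X|^{d-2}$. No umbilics arise if all such combinations have gap at least $c|X|^{d-2}$.

We glue repeatedly, in ever smaller discs. First we pass from $\varphi$ to its leading Taylor polynomial. At a non-umbilic point this is a positive multiple of $\re X^2$, in suitable axes. At a non-degenerate umbilic it is $\re(\alpha X^3+\beta X^2\bar X)$ with $3|\alpha|\ne|\beta|$. These cubics form two connected sets, which contain $\re X^3$ and $|X|^2\re X$. In finitely many small steps we therefore reach a positive multiple of $\varphi_0$. Finally we pass to the same multiple of $\lambda^d\varphi_1(X/\lambda)$, with $\lambda$ so small that $\Gamma=\lambda\Gamma_\gamma$ lies where the last cutoff equals $1$. Lemma \ref{model} permits this step. For $\gamma=1$ the eigenvalues of $\varphi_1$ are those of $\varphi_0$ or zero, which gives (iii) and (iv).

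It remains to remove the jumps of the Hessian beyond $\Gamma$. In the rescaled model coordinates, near the line $u=1$ and for $|v|\ge2$, our function is $\varphi'+1_{u>1}\psi$. Here $\varphi'$ and $\psi$ are smooth and $\psi=O((u-1)^2)$. Multiply $\psi$ by $1-\chi_1(v)\chi(u-1)$, where $\chi$ is a cutoff as above, and $\chi_1$ is $0$ for $|v|\le2$ and $1$ for $|v|\ge3$. Up to a small error, the new Hessian is a convex combination of the two one-sided Hessians, and both have almost the model directions as principal directions. So no umbilics arise. The $1$-jet along the line is unchanged, so $\Gamma$ still consists of curvature lines. The other lines are treated alike.
\end{proof}

\subsection{Grids}
Consider a surface with finitely many disjoint caps and no other umbilics. Let $M_0$ be the complement of the interiors of the caps, and let $\Gamma=\Gamma^+\cup\Gamma^-$ be the union of their prolonged sides. Let $\hat M_0$ be the double cover of unit vectors in $E^+$, with deck transformation $\iota$. On $\hat M_0$ we have a positive principal basis $e^+,e^-$.

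\begin{definition}
A \emph{grid} is a local diffeomorphism $(s,t):\hat M_0\to(\R/\Z)^2$, odd under $\iota$, with $t=\pm\frac14$ on $\Gamma^+$ and $s=\pm\frac14$ on $\Gamma^-$. The coordinate that varies along a side of a cap must take opposite values at its two ends. The \emph{defect} $\theta=(\theta^+,\theta^-)$, consisting of the oriented angles from $E^+$ to $x_s$ and from $E^-$ to $x_t$, must vanish on $\Gamma$.
\end{definition}

\begin{proposition}\label{grid}
Let $\delta>0$ be small. After an arbitrarily $C^2$-small perturbation in $W$, one can insert finitely many caps in $W$, in discs of arbitrarily small total area, so that the resulting surface has a grid with $|\theta^\pm|\le4\delta$.
\end{proposition}
\begin{proof}
By transversality, a perturbation with compact support in $W$ makes all umbilics non-degenerate. Insert a cap at each of them. We measure angles in the original metric, which is as close to the new ones as we please, and we impose no condition on $\delta$-paths inside caps.

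For either field, each point of $M_0$ is an interior point of a $\delta$-path that follows model lines near $\Gamma$ and is closed or has both ends in $W\setminus\Gamma$. Outside $W$ this is Lemma \ref{paths}. In $W\setminus\Gamma$ a short path will do, and on $\Gamma$ we take a piece of a model line. Nearby points lie on such paths with the same ends. By compactness, finitely many ends suffice for both fields. Let $Q$ be the set of those ends that are not inside a cap.

Near $q\in Q$ take the coordinate lines of the chart at $q$, in principal axes, as model lines. Each path can be straightened so that it follows model lines near $Q$ as well. If it passes through $p$, then a small deformation passes through any given point near $p$, and follows model lines in a fixed neighbourhood of $\Gamma\cup Q$. By compactness again, there is one neighbourhood of $\Gamma\cup Q$ that works for all points. Inside it, insert a cap at every $q\in Q$, changing $E^\pm$ by less than $\delta$, and update $M_0$ and $\Gamma$. Now every point of $M_0$ lies on a $2\delta$-path that follows model lines near $\Gamma$ and is closed or ends inside caps.

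Thicken such a path for $E^+$ to an immersed band of $2\delta$-paths $y=\mathrm{const}$, $|y|<1$, which follow model lines near $\Gamma$. Make it so thin that its ends stay inside caps and that only the line $y=0$ can meet $\Gamma^+$. Its orientation lifts the part over $M_0$ to $\hat M_0$, and we arrange $dy(e^-)>0$. Let $B$ be smooth, odd and nondecreasing, with $B'(0)>0$ and $B=\pm1$ near $\pm1$. Summing $B(y)$ over the preimages of a point defines a smooth map $\hat M_0\to\R/\Z$. It vanishes on $\Gamma^+$, and its differential satisfies
\begin{equation}\label{cone}
|dt(e^+)|\le\tan(2\delta)\,dt(e^-),
\end{equation}
with $dt(e^-)>0$ along the path.

By compactness, a finite sum $t_1$ of such maps satisfies \eqref{cone} with $dt_1(e^-)>0$ everywhere. So does the odd map $t_1-t_1\circ\iota$. Near $\Gamma$ the model coordinate $v$ is an odd function on $\hat M_0$. Extend $v/4$ to an odd real function $\tau$, and put
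\[
t=N_0\,(t_1-t_1\circ\iota)+\tau
\]
with a large integer $N_0$. Then $\ker dt$ is $3\delta$-close to $E^+$. Near $\Gamma$ it is tangent to the model lines, and $t$ has the required values on $\Gamma^+$. The function $s$ is constructed from $E^-$ in the same way.
\end{proof}

\subsection{Corrugation}
The ratio $|x_s|/|x_t|$ of this grid depends on $\delta$ in an uncontrolled way, while Proposition \ref{tile} needs a defect that is small in terms of this ratio. The next lemma removes this circularity.

\begin{lemma}\label{corr}
There are absolute constants $\delta_0,C>0$ with the following property. Suppose that a grid has $|\theta|\le\delta\le\delta_0$, and let $\delta'>0$. Then surface and grid can be changed in $M_0$, away from $\Gamma$, so that $|\theta|\le\delta'$. The changes of $x$, $dx$ and $n$ are arbitrarily small, and $A$ changes by at most $C\sqrt\delta\,g$. The quantities $g$, $|x_s|$ and $|x_t|$ change by factors between $\frac12$ and $2$.
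\end{lemma}
\begin{proof}
\emph{One step.} Let $\phi$ be a function on a small open set in $M_0\setminus\Gamma$. Suppose that the unit vector $\nu$ along its gradient makes an angle $\alpha$ with $E^+$, where $\sin2\alpha$ is bounded away from $0$. Let $b_0=O(\sqrt\delta)$ be a smooth amplitude with compact support in this set, and put
\[
\tilde x=x-\lambda^{-2}\,g\,b_0\,|d\phi|^{-2}\cos(\lambda\phi)\,n .
\]
Up to $O(1/\lambda)$, the quantities $dx$ and $n$ are unchanged and $A$ becomes $A+gb\,\nu\otimes\nu$, where $b=b_0\cos\lambda\phi$.

Let $\nu^\perp$ be the positive normal of $\nu$. The eigenvectors $\nu+m^\pm(b)\nu^\perp$ of this operator are given by
\[
m-\frac1m=\frac{2(b+\cos2\alpha)}{\sin2\alpha},\qquad m^+(0)=-\tan\alpha,\qquad m^-(0)=\cot\alpha.
\]
Differentiating twice gives $(m^\pm)''(0)=\mp\sin2\alpha$. So the mean $\bar m^\pm$ of $m^\pm(b_0\cos\vartheta)$ over $\vartheta$ is $m^\pm(0)\mp\frac14b_0^2\sin2\alpha+O(b_0^4)$.

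Let $\nu+\mu\nu^\perp$ span $\ker dt$. Replace $t$ by $t+\lambda^{-1}T(\cdot,\lambda\phi)$, where $T$ is the periodic function of mean zero with
\[
|d\phi|\,\partial_\vartheta T=-dt(\nu^\perp)\,\big(m^+(b_0\cos\vartheta)-\bar m^+\big).
\]
The new kernel has slope $\mu+m^+(b)-\bar m^+$, up to $O(1/\lambda)$. It thus differs from the new principal slope by $\mu-\bar m^+$, which no longer oscillates. Treat $s$ in the same way. Converting slopes into angles, we obtain
\[
\tilde\theta=\theta+b_0^2\,c_\alpha+O(\delta^{3/2})+O(1/\lambda),\qquad c_\alpha=\tfrac14\sin2\alpha\,(\cos^2\alpha,\,-\sin^2\alpha),
\]
provided that $\theta=O(\delta)$. The quantities $g$, $|ds|$, $|dt|$ change by factors $1+O(\sqrt\delta)$, and $E^\pm$ turn by $O(\sqrt\delta)$.

\emph{One stage.} The four vectors $c_\alpha$ with $\alpha=\pm\frac\pi6,\pm\frac\pi3$ positively span $\R^2$. Since $\theta$ is continuous and vanishes on $\Gamma$, there are smooth $b_\alpha=O(\sqrt\delta)$, supported away from $\Gamma$, with $|\theta+\sum b_\alpha^2c_\alpha|\le\delta/4$. Cover their supports by small open sets, at most three of which meet at any point. On each of them choose four phases $\phi$ whose angles are $\sqrt\delta$-close to the four values of $\alpha$. Let $\sum\chi_j^2=1$ be a subordinate partition of unity.

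Perform the steps with amplitudes $\chi_jb_\alpha$ one after the other, each with a sufficiently large $\lambda$. At most twelve steps affect any point, so all angles $\alpha$ stay within $O(\sqrt\delta)$ of their nominal values. The new defect is at most $\delta/4+O(\delta^{3/2})\le\delta/2$.

Finitely many stages bring the defect below $\delta'$. The asserted bounds follow from $\sum_j(2^{-j}\delta)^{1/2}=O(\sqrt\delta)$.
\end{proof}

\section{Circular nets on spherical caps}
\noindent The caps will absorb all ribbons that end on them. Since $X$ is a M\"obius map on a cap, this is a problem in the plane. We say that a positively oriented polygon is \emph{filled} if it is divided into convex, positively oriented, circular quadrilaterals, with no new vertices on its boundary. An inscribed convex polygon with an even number of vertices is filled by diagonals.

We use the following Ribaucour projection, cf.~\cite{BHL}. Let $\mathcal C$ be a small clockwise circle near a point $o$, and let $p\ne o$ carry a direction with angle $\omega$. Exactly one oriented circle has this direction at $p$ and is in oriented contact with $\mathcal C$. Call the contact point $p'$. The directions at $p$ and $p'$ are mirror images in the line $pp'$. As $\mathcal C$ shrinks to $o$, the angular position of $p'$ on $\mathcal C$ tends, with all derivatives, to
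\begin{equation}\label{position}
2\arg(p-o)-\omega+\pi/2 .
\end{equation}

\begin{lemma}\label{star}
Let a polygon $p_1,\dots,p_{2m}$ be star-shaped about $o$, and let $p_ip_{i+1}$ subtend the angle $\sigma_i\in(0,\pi)$ at $o$. Suppose that there are numbers $\alpha_i<\sigma_i$ such that $\alpha_{i-1}+\alpha_i$ is the exterior angle at $p_i$ for every $i$. Then the polygon can be filled, so that each circumcircle is arbitrarily small or arbitrarily close to one of the circles through $p_i,p_{i+1},o$.
\end{lemma}
\begin{proof}
Let $\theta_i$ be the direction of $p_ip_{i+1}$. Give $p_i$ the direction $\omega_i=\theta_i-\alpha_i=\theta_{i-1}+\alpha_{i-1}$, and project onto a small circle about $o$. In each quadrilateral $p_ip_{i+1}p_{i+1}'p_i'$, adjacent directions are mirror images in the edge between them. So the alternating sum of its edge directions vanishes modulo $\pi$, and it is circular.

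The limits \eqref{position} increase by $2(\sigma_i-\alpha_i)>0$ from $p_i'$ to $p'_{i+1}$. These increments add up to $2\pi$, because $\sum\sigma_i=2\pi$ and $\sum\alpha_i=\pi$. Hence the $p_i'$ form a convex inscribed polygon. Moreover, the direction of $p_i'-p_{i+1}'$ tends to $\arg(p_i-o)+\arg(p_{i+1}-o)-\theta_i$. This is the positive tangent at $o$ of the circle through $p_i,p_{i+1},o$. So the quadrilaterals are convex and positively oriented.
\end{proof}

\begin{proposition}\label{fill}
Divide each side of $\Pi_\gamma$ by \emph{nodes} into an odd number of sufficiently short arcs. Replace each arc by a path of $33$ edges that transports the tangent frame of the side at one node to that at the next. Assume that each edge vector differs from $\frac1{33}$ of the chord by a relative error below a small absolute constant. Then the resulting polygon can be filled, with all circumradii bounded by an absolute constant.
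\end{proposition}
\begin{proof}
Project the corners of $\Pi_\gamma$ radially onto a small circle about $0$. Consider the side $w=1+\ii v$, $|v|\le1$; the others are its rotated copies. Let $\mathcal C$ be the circle through the images of its two corners whose outer normals there have the angles $\pm(\gamma+1)\pi/4$.

The tangent of the side has the angle $\omega=(\gamma-1)\arg w+\pi/2$, so \eqref{position} equals $(\gamma+1)\arg w$. Therefore, if the circle about $0$ is small enough, the projection $p\mapsto p'$ maps the side diffeomorphically onto the outer arc of $\mathcal C$. At the corners it agrees with the radial projection. The angle $\beta$ from the tangent at $p$ to the segment $pp'$ is close to $\arg w+\pi/2\in[\frac\pi4,\frac{3\pi}4]$. We fix such a circle before choosing the nodes.

The segments from the nodes to their projections, and the chords between consecutive projections, produce three kinds of polygons. The central one has the $4/\gamma$ projected corners as vertices; for $\gamma=2$ it is just a chord. For each side there is the polygon of its projected nodes. All these are convex and inscribed, with an even number of vertices, so they can be filled.

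The remaining polygons are the cells $p,\dots,q,q',p'$, with $36$ vertices, where $p$ and $q$ are consecutive nodes. The quadrilateral $pqq'p'$ is convex, long and thin. Its angles at $p,p'$ are close to $\beta$, and those at $q,q'$ are close to $\pi-\beta$. Choose $o$ on the segment between the midpoints of $pq$ and $p'q'$, at distance $|p-q|$ from the first. The cell is star-shaped about $o$.

Give the vertices from $p$ to $q$ the transported tangent direction, and give $q',p'$ the clockwise tangent of $\mathcal C$. Adjacent directions are mirror images in the edge between them. Let $\alpha_i$ be the angle from the direction at a vertex to the next edge. Then $\alpha_{i-1}+\alpha_i$ is the exterior angle, and we check that $\alpha_i<\sigma_i$.
\begin{itemize}
\item On the $33$ short edges, $\alpha_i$ is small and $\sigma_i$ is bounded below.
\item On $qq'$ we have $\alpha_i\approx\beta$, and $\sigma_i\approx\pi-\angle oqq'\approx\beta+\angle pqo$, where $\angle pqo$ is bounded below. The edge $p'p$ is analogous.
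\item On $q'p'$ we have $\alpha_i<0$.
\end{itemize}
So Lemma \ref{star} applies. Each triangle formed by $o$ and an edge of the cell has an angle bounded away from $0$ and $\pi$, which bounds the circumradii. Finally, all faces are positively oriented and their boundaries add up to a simple polygon, so they do not overlap.
\end{proof}

\section{Approximation of closed surfaces}
\subsection{The approximation theorem}
We first assemble the pieces.

\begin{proposition}\label{build}
Let $W$ be an open set that contains $U$ and meets every trap, and let $\eps>0$. There are finitely many discs in $W$, of total area less than $\eps$, and a discrete Legendre map on $M$ with faces of diameter less than $\eps$, with the following properties. It satisfies \emph{(A1)}, and $|\kappa_{ij}|\le\max|\kappa^\pm|+\eps$. Outside the discs it satisfies \emph{(A2)}, its vertices have degree four, and its angles are $\eps$-close to $\pi/2$. In the discs \emph{(A2)} holds with $\eps+\sup_Wg$ in place of $\eps$.
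\end{proposition}
\begin{proof}
\emph{Choice of constants.} Choose $\delta$ so small that Lemma \ref{corr}, applied to a grid with $|\theta^\pm|\le4\delta$, changes $A$ by less than $\eps/4$. This depends only on $\eps$ and $\max g$. Apply Proposition \ref{grid}, with very small caps.

Whatever $\delta'$ we later use in Lemma \ref{corr}, the values $(|x_s|,|x_t|,\kappa^+,\kappa^-)$ on $M_0$ stay in a fixed compact set $K$ as in Section 2. Choose $a$ and $\eta$ small in terms of $K$ and $\eps$, and let $\eta'$ be given by Proposition \ref{tile}. Choose $\delta'$ small in terms of $K$, $a$ and $\eta'$, and apply Lemma \ref{corr}. From now on we work with the corrugated surface.

\emph{The tiles.} Let $N$ be large and odd. The lines $s,t\in\frac14+\frac1{2N}\Z$ are invariant under $\iota$ and contain $\Gamma$. They cut $M_0$ into small quadrilateral cells, since $(s,t)$ is a covering over each square of the torus. Each side of a cap is cut into an odd number of arcs. The surface is smooth on every closed cell.

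Give each corner of a cell its contact element and its principal frame. In the chart at a corner, rescaled by $h=1/(66N)$, the surface over the cell converges to $\frac12(\kappa^+X_1^2+\kappa^-X_2^2)$ as $N\to\infty$. The four framed corners are then within $O(\delta')+o(1)$ of those of the standard tile with $\ell_1=|x_s|$ and $\ell_2=|x_t|$.

By Lemma \ref{side}, replace each side of a cell by a discrete Legendre curve that is $\frac12\eta'$-close to a standard side and transports frame to frame. This uses only data along that side, so one curve serves both adjacent cells. By \eqref{chart}, passing to the chart of a neighbouring corner causes an error $o(1)$. Hence Proposition \ref{tile} fills every cell, and we obtain a discrete Legendre map on $M_0$.

\emph{Attaching the caps.} A cell has at most one side on a cap, say its bottom side. Subtract the paraboloid of the cap, so that the cap lies on $z=0$. By \eqref{edge}, an element $(X,z,P)$ with $z\ne0$ and $P\ne0$ shares a paraboloid with exactly one element of this plane, namely the one at
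\[
X'=X-2zP/|P|^2 .
\]
Replace the bottom line of the tile by this projection of the next line. For the standard tile with $a=0$ nothing changes, so for small $a$ and $\eta$ the change is as small as we please. The two corners already lie on the cap, so by uniqueness they do not move.

The new edges all satisfy \eqref{edge}. By Lemma \ref{face} the new faces are circular, so the new line still transports frame to frame. The boundary of our net now lies on the spheres of the caps, and for large $N$ Proposition \ref{fill} applies in the chart of each cap. We give the new vertices the normals of these spheres, and place them in $M$ by a homeomorphism of the filled polygon onto the cap.

\emph{The estimates.} In the tiles, the faces are nearly rectangular and nearly tangent. Their edge directions and curvatures are close to the principal ones of the corrugated surface. In the caps, the faces are inscribed in circles of radius at most a constant times the size of the cap, so they are nearly tangent too. Their curvature is that of the sphere. The assertions now follow from Lemma \ref{cap}(iii) and Lemma \ref{corr}.
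\end{proof}

\begin{theorem}\label{main}
A smooth immersion of a closed, connected, oriented surface into $\R^3$ is approximable if and only if it has no trap.
\end{theorem}
\begin{proof}
Suppose that there is no trap. Let $W$ be the set of points in the $\eps$-neighbourhood of $U$ where $g<\eps$. Proposition \ref{build} gives a $2\eps$-approximation.

Conversely, let $T$ be a trap, say for $E^+$, with inward pointing unit field $e^+$. Extend it to a slightly larger immersed annulus, and lift the faces of an $\eps$-approximation to this annulus. The gap is bounded below there. By (A1) and (A2), every edge makes an angle $O(\eps)$ with $E^+$ or $E^-$. By (A3) and circularity, all angles lie in $[\frac\pi4,\frac{3\pi}4]$. So the edges of each positively oriented face point, in turn, almost along $e^+,e^-,-e^+,-e^-$.

Passing through the second of these edges defines an injective successor map on faces. Start at a face that meets $\partial T$, and join the midpoints of the crossed edges. The resulting polygon in $\R^3$ stays within $O(\eps)$ of the surface, and its direction is $O(\eps)$-close to $e^+$. By Gronwall's inequality, each piece of length $1$ follows a flow line of $e^+$ up to $O(\eps)$.

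The time-one flow maps a neighbourhood of $T$ into a compact, forward invariant subset of the interior of $T$. So for small $\eps$ the ribbon, after length $1$, remains at a fixed positive distance from $\partial T$. But an injective map on finitely many faces has only periodic orbits, so the ribbon returns to its first face infinitely often. This is a contradiction.
\end{proof}

\noindent Taking $W=M$ in Proposition \ref{build} gives the following.

\begin{theorem}\label{all}
For every smooth immersion of a closed, connected, oriented surface and every $\eps>0$ there is a discrete Legendre map on $M$, with faces of diameter less than $\eps$, that satisfies \emph{(A1)} and $|\kappa_{ij}|\le\max|\kappa^\pm|+\eps$, and that satisfies \emph{(A2)} and \emph{(A3)} outside finitely many discs of total area less than $\eps$.
\end{theorem}

\noindent The frames that we carried along select face-cyclides that fit together.

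\begin{corollary}
Every such immersion is a limit, with its normals, of closed $C^1$-surfaces composed of Dupin cyclide patches, meeting edge to edge along curvature lines, and of finitely many spherical caps. Their shape operators are uniformly bounded and converge in $L^p$ for all $p<\infty$. If there is no trap, they can be made to converge uniformly.
\end{corollary}
\begin{proof}
Transport defines a frame at every vertex outside the interiors of the caps, almost aligned with the edges. By \cite{BH}, a circular face with a vertex frame determines a cyclidic patch, Lie invariantly and continuously, and patches with transported frames join to a $C^1$-surface. In the rescaled chart, each patch is therefore $C^2$-close to the patch $z=\frac12(\kappa^+X_1^2+\kappa^-X_2^2)$ over a rectangle. The boundary arcs of a patch lie on its curvature spheres. So the holes are bounded by arcs on the spheres of the caps, and spherical domains close them with continuous normals.
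\end{proof}

\subsection{Examples}
For analytic surfaces, Example 1 is the only obstruction.

\begin{corollary}\label{analytic}
A real analytic closed surface is approximable if and only if none of its closed curvature lines attracts its neighbours from both sides.
\end{corollary}
\begin{proof}
An attracting closed line has a trap as a neighbourhood. Conversely, by the Poincar\'e--Bendixson theorem a trap contains closed orbits, and all of them are essential. If there were infinitely many, then by analyticity the closed orbits with trivial return map would form a nonempty open and closed subset of the trap. This is impossible at the boundary.

So the closed orbits form a finite sequence. The first and the last attract from the outside, and between two consecutive ones all orbits run from one to the other. Hence one of them attracts from both sides.
\end{proof}

\begin{corollary}
A closed surface is approximable if, off the umbilics, its curvature lines are the trajectories of a holomorphic quadratic differential without zeros. In particular, closed surfaces of constant mean curvature of any genus are approximable.
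\end{corollary}
\begin{proof}
On a trap, the real or imaginary part of a square root of the differential would be a closed $1$-form without zeros that annihilates the trapped field. Its integral over the boundary would not vanish, contradicting Stokes' theorem. For constant mean curvature, use the Hopf differential; a round sphere has no trap.
\end{proof}

\noindent We return to channel surfaces. On an umbilic-free channel torus, the non-circular curvature lines obey Vessiot's Riccati equation, cf.~\cite{GLS,HRS}. Their first return map to a generating circle is therefore an element of $\mathrm{PSL}(2,\R)$. Hyperbolic and parabolic return maps both occur \cite{GLS}.

\begin{corollary}
An umbilic-free channel torus is approximable if and only if this return map is not hyperbolic.
\end{corollary}
\begin{proof}
A trap contains a closed line that attracts from at least one side. This excludes traps for the circular family, and for elliptic or trivial return maps. In the other two cases there are finitely many closed lines. As in Corollary \ref{analytic}, a trap then exists exactly if one of them attracts from both sides, which is the hyperbolic case.
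\end{proof}

\noindent Finally, the local approximation theorem of \cite{BMS} has no global counterpart for a typical surface.

\begin{corollary}
The immersions of $M$ that are not approximable form an open and dense set in the $C^2$-topology. In particular, there are such convex surfaces arbitrarily close to a round sphere.
\end{corollary}
\begin{proof}
Traps persist under $C^2$-small perturbations. For density it suffices to produce a hyperbolic closed curvature line.

Gutierrez and Sotomayor \cite{GS} proved the $C^2$-density of immersions whose closed curvature lines are all hyperbolic and whose curvature lines have limit sets consisting of umbilics and closed curvature lines. This settles the case without umbilics.

If there is an umbilic, a $C^2$-small change makes the surface spherical near it. In the chart, add a small multiple of a rescaled, compactly supported function that equals
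\[
r\big(3-\tfrac13\cos2\vartheta\big)+\tfrac12(r-1)^2\sin2\vartheta
\]
near the unit circle, in polar coordinates. For this function the unit circle is a curvature line, with $k^+=3+\cos2\vartheta$ and $k^-=\sin2\vartheta$. By the Codazzi equation, the logarithm of the derivative of its return map is $\pm\oint dk^-/(k^+-k^-)$. This is nonzero by Green's formula.
\end{proof}

\noindent We remark that the construction gives no rate of convergence and no bound on the angles inside the caps. Nor does it preserve special classes: the nets obtained for a surface of constant mean curvature need not have constant discrete mean curvature.

\end{document}
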